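\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bH}{\mathbf{H}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Minimal Semidefinite Realization of the\\ Complex Hessian Quotient}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Let $\sigma_k$ be the sum of the principal $k\times k$ minors of a Hermitian
$n\times n$ matrix. We study the ways of writing $\sigma_k/\sigma_{k-1}$ as a
Schur complement of a real symmetric pencil that preserves positive
definiteness. For $k\ge n/2+1$, the smallest such pencil has size exactly
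$\binom{n}{k-1}^2$ and is unique. For every $k\ge2$, the size is at least
$\binom{n-1}{k-2}^2$. No symmetry of the pencil is assumed. Hence the method of
Br\"and\'en and Kummer cannot give linear matrix inequalities of polynomial
size for the derivative relaxations of the complex semidefinite cone. The
question for arbitrary linear matrix inequalities remains open.
\end{abstract}

\section{Introduction}

A Hermitian $2\times2$ matrix $X$ depends on four real numbers, and its trace
divided by its determinant can be read off from the inverse of a real
symmetric matrix:
\begin{equation}\label{ex1}
X=\begin{bmatrix} a+b & c+id\\ c-id & a-b\end{bmatrix},\qquad
L=\begin{bmatrix} a&b&c&d\\ b&a&0&0\\ c&0&a&0\\ d&0&0&a\end{bmatrix},\qquad
\frac{\tr X}{\det X}\,=\,2\,(L^{-1})_{11}.
\end{equation}
There is a similar formula in every size. Write
$\det(\one+tX)=\sum_j\sigma_j(X)t^j$, where $\one$ is the $n\times n$ identity
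matrix. The map $L(X):V\mapsto\frac12(XV+VX)$ is a symmetric operator on the
$n^2$-dimensional real space of Hermitian matrices. It sends $X^{-1}$ to
$\one$, so
\begin{equation}\label{ex2}
\frac{\sigma_{n-1}(X)}{\sigma_n(X)}\,=\,\tr X^{-1}\,=\,
\langle \one,\,L(X)^{-1}\one\rangle .
\end{equation}

We ask how large such a formula has to be for the other \emph{Hessian
quotients} $\sigma_k/\sigma_{k-1}$, where $2\le k\le n$. A \emph{pencil} of
size $N$ is an $\R$-linear map $L$ from Hermitian $n\times n$ matrices to real
symmetric $N\times N$ matrices. A \emph{realization} of
$\sigma_k/\sigma_{k-1}$ is a pencil $L$ together with a vector $w\in\R^N$ such
that
\begin{equation}\label{real}
L(X)\succ0\quad\text{and}\quad
w^TL(X)^{-1}w\,=\,\frac{\sigma_{k-1}(X)}{\sigma_k(X)}
\qquad\text{for all } X\succ0 .
\end{equation}
When $w$ is a coordinate vector, this says that $\sigma_k/\sigma_{k-1}$ is a
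Schur complement of $L$. Such realizations come from network synthesis and were
studied by Bessmertny\u{\i} \cite{Bes}.

Our interest in them comes from semidefinite programming. Let $\Gamma_k$ be the
connected component of $\one$ in $\{X:\sigma_k(X)\ne0\}$. These convex cones
are the \emph{derivative relaxations} of the positive definite cone
\cite{Ren}. Their sections by diagonal matrices were described by linear matrix
inequalities (LMIs) by Br\"and\'en \cite{Bra}, and their sections by real
symmetric matrices by Kummer \cite{Kum}. The case $k=n-1$ had been treated by
Sanyal \cite{San} and Saunderson \cite{Sau}, and Sra \cite{Sra} has recently
applied Kummer's method to mixed determinants. For diagonal matrices, the LMIs
of Br\"and\'en and Kummer are realizations of the Hessian quotient. Their size
is exponential when $k$ is close to $n/2$, whereas polynomial size suffices if
auxiliary variables are allowed \cite{SP}. It is an open problem whether this
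exponential growth can be avoided. The exponential lower bound in \cite{RRSW}
concerns non-explicit hyperbolicity cones, and the lower bound in \cite{Oli}
concerns another family and rests on a complexity assumption.

We settle this problem for realizations over Hermitian matrices.

\begin{theorem}\label{main}
Let $2\le k\le n$. The quotient $\sigma_k/\sigma_{k-1}$ has a realization
$(K,c)$ of size $\binom{n}{k-1}^2$ with $\Gamma_k=\{X:K(X)\succ0\}$. Every
realization $(L,w)$ has size
\[
N\,\ge\,\binom{n-1}{k-2}^{\!2}.
\]
If $k\ge n/2+1$, then there is a real matrix $E$ with $E^TL(X)E=K(X)$ for all
$X$ and $E^Tw=c$. In this range the minimal size is therefore exactly
$\binom{n}{k-1}^2$, and the minimal realization is unique up to a change of
basis.
\end{theorem}

The upper and lower bounds differ only by the factor $n^2/(k-1)^2$. For $k=n$
the theorem says that (\ref{ex1}) and (\ref{ex2}) are optimal. For $n=10$ and
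$k=6$ the minimal size is $63{,}504$. For even $n$ and $k=n/2+1$ it is
asymptotic to $2\cdot4^n/(\pi n)$.

The theorem does not resolve the problem in its general form. It gives no
lower bound for LMIs that are not realizations, nor for the real symmetric and
diagonal sections of $\Gamma_k$. Its new content is the lower bound and the
uniqueness. That $K$ describes $\Gamma_k$ will be deduced from Kummer's
theorem.

The pencil $K$ is constructed in Section 2. In Section 3 we compare an
arbitrary realization with $K$. The difference lies in the kernel of a tensor
sum, and we find that kernel from the eigenvalues of Kneser graphs. Section 4
treats three variations, and Section 5 lists what remains open.

\section{Construction of the Pencil}

Put $m=k-1$ and $D=\binom nm^2$. The $m\times m$ minors of a generic
$n\times n$ matrix are linearly independent. For Hermitian matrices,
exchanging the row and column sets conjugates a minor. So the principal
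minors, together with the real and imaginary parts of one minor from each
conjugate pair, form a basis of the span of the minors that is real on
Hermitian matrices. We collect this basis in a column vector $\mu(X)$ of length
$D$, and we define $c\in\R^D$ by $\sigma_m=c^T\mu$.

For $z$ in the closed unit disc, let $M=\one+zX+\bar zY+XY$, and consider the
polynomial
\begin{equation}\label{disc}
F(Z;X,Y)\,=\,\frac1\pi\int_{|z|\le1}\tr\bigl(Z\cdot\adj M\bigr)\,dA(z).
\end{equation}
Let $F_m$ be its part of degree $m$ in $X$ and degree $m$ in $Y$, and set
\[
G(Z;X,Y)\,=\,\tfrac12\bigl(F_m(Z;X,Y)+F_m(Z;Y,X)\bigr).
\]
Both $F$ and $G$ are unchanged when $X,Y,Z$ are conjugated by the same unitary
matrix.

\begin{lemma}\label{lem:K}
There is a pencil $K$ of size $D$ with $G(Z;X,Y)=\mu(X)^TK(Z)\mu(Y)$. It
satisfies $K(Y)\mu(Y)=\sigma_k(Y)\,c$.
\end{lemma}

\begin{proof}
Let $I,J,R$ be disjoint index sets with $|I|=|J|=p$. We write $Y[IR|JR]$ for
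the minor whose rows are $I$ followed by $R$ and whose columns are $J$ followed
by $R$, each set being listed in increasing order. With $t=|z|^2$ we have
\[
M\,=\,\begin{bmatrix}X+\bar z\one & \sqrt{1-t}\,\one\end{bmatrix}
\begin{bmatrix}Y+z\one\\ \sqrt{1-t}\,\one\end{bmatrix}.
\]
The Cauchy--Binet formula gives
\begin{equation}\label{CB}
(\adj M)_{ll}\,=\sum_{I,J,R\,:\ l\notin J\cup R}(1-t)^{n-1-p-|R|}\;
(X+\bar z\one)[JR|IR]\;(Y+z\one)[IR|JR],
\end{equation}
and the minors in this sum expand as
\begin{equation}\label{shift}
(Y+z\one)[IR|JR]\,=\sum_{R'\subseteq R}z^{|R\setminus R'|}\,Y[IR'|JR'].
\end{equation}
Hence, for diagonal $Z$, the polynomial $G$ is a linear combination of products
of an $m\times m$ minor of $X$ and an $m\times m$ minor of $Y$. By unitary
invariance the same holds for all Hermitian $Z$. For Hermitian $X,Y,Z$, taking
adjoints in (\ref{disc}) and substituting $\bar z$ for $z$ shows that
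$F(Z;Y,X)=\overline{F(Z;X,Y)}$. So $G$ is real, and it is symmetric in $X$ and
$Y$. This gives the pencil $K$.

Next, $\tr(X\adj M)=\partial_z\det M$ and
$\tr(Y\adj M)=\partial_{\bar z}\det M$. On the unit circle
$M=(\one+zX)(\one+\bar zY)$. Green's theorem therefore yields
\[
F(Y;X,Y)=\frac1{2\pi}\int_0^{2\pi}\!e^{i\theta}
\det(\one+e^{i\theta}X)\det(\one+e^{-i\theta}Y)\,d\theta
=\sum_j\sigma_j(X)\sigma_{j+1}(Y),
\]
and in the same way $F(X;X,Y)=\sum_j\sigma_{j+1}(X)\sigma_j(Y)$. Taking
homogeneous parts, we get
\begin{equation}\label{bez}
G(Y;X,Y)\,=\,\sigma_m(X)\,\sigma_k(Y).
\end{equation}
The entries of $\mu(X)$ are linearly independent, so
$K(Y)\mu(Y)=\sigma_k(Y)c$.
\end{proof}

To see where $K$ is positive definite we use the following result of Kummer
\cite[Theorem 5.5]{Kum}, in the form recorded in \cite[Theorem 5.31]{SS}. Let
$B(x)$ be the matrix indexed by the $m$-subsets of $\{1,\dots,n\}$ with entries
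\begin{equation}\label{kummer}
B(x)_{A,A'}\,=\,\frac1{|A\setminus A'|+1}\sum_{l\notin A\cup A'}x_l .
\end{equation}
Then, for $x\in\R^n$, we have $B(x)\succ0$ if and only if
$\operatorname{diag}(x)\in\Gamma_k$.

\begin{theorem}\label{thm:upper}
The pair $(K,c)$ is a realization, and $\Gamma_k=\{Z:K(Z)\succ0\}$.
\end{theorem}

\begin{proof}
Conjugating $Z$ by a unitary matrix replaces $K(Z)$ by a congruent matrix. So
we may assume $Z=\operatorname{diag}(x)$. We regard $K(Z)$ as a Hermitian form
and pass from the basis $\mu$ to the basis of minors. For Hermitian $X$, the
conjugate of $X[IR|JR]$ is $X[JR|IR]$. By (\ref{CB}) and (\ref{shift}), the
form is block diagonal with one block for each pair $(I,J)$. That block is
indexed by the $(m-p)$-sets disjoint from $I\cup J$.

Fix two such sets $R_1,R_2$, and put $j=|R_1\setminus R_2|$ and
$O=I\cup J\cup R_1\cup R_2$. To find the coefficient of
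$X[JR_1|IR_1]\,Y[IR_2|JR_2]$ in (\ref{CB}), we sum over
$R\supseteq R_1\cup R_2$. Each index that may or may not belong to $R$
contributes the factor $t+(1-t)=1$. The coefficient is therefore $t^j(1-t)^p$
if $l\notin O$, it is $t^j(1-t)^{p-1}$ if $l\in I$, and it is zero otherwise.
Exchanging $X$ and $Y$ exchanges $I$ and $J$. Thus the $(R_1,R_2)$ entry of the
block equals
\begin{equation}\label{block}
\int_0^1 t^j(1-t)^p\,dt\,\sum_{l\notin O}x_l\;+\;
\frac12\int_0^1t^j(1-t)^{p-1}\,dt\sum_{l\in I\cup J}x_l ,
\end{equation}
where the second term is absent for $p=0$. The block with $p=0$ is $B(x)$.

The other blocks are restrictions of $B(x)$. Match the elements of $I$ with
those of $J$. Let $\delta_A$ denote the coordinate vectors, and set
\[
u_R\,=\,\sum_{A}(-1)^{|A\cap J|}\,\delta_{A\cup R},
\]
where $A$ picks one element from each of the $p$ matched pairs. These vectors
have disjoint supports. To compute $u_{R_1}^TB(x)u_{R_2}$, write the fraction
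in (\ref{kummer}) as $\int_0^1t^{|A\setminus A'|}dt$. In the coefficient of
$x_l$, a matched pair contributes the factor $1$ if it contains $l$, and the
factor $2-2t$ if it does not. So $u_{R_1}^TB(x)u_{R_2}$ is $2^p$ times
(\ref{block}).

It follows that $K(Z)\succ0$ if and only if $B(x)\succ0$, that is, if and only
if $Z\in\Gamma_k$. In particular $K(X)\succ0$ for $X\succ0$. By
Lemma~\ref{lem:K},
$c^TK(X)^{-1}c=c^T\mu(X)/\sigma_k(X)=\sigma_m(X)/\sigma_k(X)$.
\end{proof}

\section{Derivation of the Lower Bound}

We first show that positivity forces the solution of the linear system
$L(X)v=\sigma_k(X)w$ to consist of minors. A similar polynomiality statement
for Agler decompositions on the polydisk is due to Knese \cite{Kne}. The last
step of the proof is the classical description of rank-one affine functions
\cite{Dac}.

\begin{lemma}\label{lem:minors}
If $(L,w)$ is a realization of size $N$, then
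$\sigma_k(X)L(X)^{-1}w=E\mu(X)$ for some real $N\times D$ matrix $E$.
\end{lemma}

\begin{proof}
The vector $v=\sigma_kL^{-1}w$ is rational and homogeneous of degree $m$.
Differentiating (\ref{real}) in the direction $\one$ gives the identity of
rational functions
\begin{equation}\label{wr}
v^TL(\one)\,v\,=\,\sigma_m\,\partial_\one\sigma_k-\sigma_k\,\partial_\one\sigma_m .
\end{equation}
Since $L(\one)\succ0$, the vector $v$ is bounded, where defined, on bounded
sets of Hermitian matrices.

Write an entry of $v$ as $a/b$ in lowest terms, and suppose that $b$ is not
constant. Since $b$ divides $\det L$, it is homogeneous and $b(\one)\ne0$. For
generic Hermitian $X$, the polynomial $t\mapsto b(X+t\one)$ has a root that is
not a root of $a(X+t\one)$. This root is real, because
$\det(L(X)+tL(\one))$ has only real roots. That contradicts boundedness, so $v$
is a polynomial.

Minors are affine along matrices of rank one, and so are their directional
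derivatives. Hence the right side of (\ref{wr}), evaluated at $X+tuu^*$, has
degree at most two in $t$. Therefore $v(X+tuu^*)$ has degree at most one.
Extend $v$ to a polynomial in the entries of a complex matrix. Then
\[
\sum_{i,j,i',j'}u_iu_{i'}\bar u_j\bar u_{j'}\,
\partial_{ij}\partial_{i'j'}v\,=\,0\qquad\text{for all }u\in\C^n ,
\]
and comparing coefficients gives
$(\partial_{ij}\partial_{i'j'}+\partial_{ij'}\partial_{i'j})v=0$. So the array
of $m$-th derivatives of $v$ is alternating in its column indices. It is
symmetric under simultaneous permutations of row and column indices, hence
alternating in its row indices too. By Taylor's formula, each entry of $v$ is a
linear combination of $m\times m$ minors. The matrix $E$ is real because $v$
and $\mu$ are real on Hermitian matrices.
\end{proof}

The rest is linear algebra. Let $V=\C^n$ with its standard inner product, and
number the factors of $V^{\otimes(2m+1)}$ by $0,1,\dots,2m$. Consider the
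subspace
\[
U\,=\,V\otimes\Lambda^mV\otimes\Lambda^mV
\]
of tensors that alternate in the positions $1,\dots,m$ and in the positions
$m+1,\dots,2m$. Let $S$ be the involution of $U$ that exchanges the two factors
$\Lambda^mV$. Let $P$ be the antisymmetrization in the positions $0,\dots,m$.
It is the orthogonal projection of $U$ onto $\Lambda^kV\otimes\Lambda^mV$. We
put
\[
Q=SPS\qquad\text{and}\qquad C=P+Q-1 .
\]
The operator $C$ is self-adjoint and commutes with $S$. We denote its
eigenspaces by $U_\lambda$.

\begin{lemma}\label{lem:kneser}
We have $U_1=\Lambda^{2m+1}V$. If $\lambda\ne\pm1$, then $S\otimes S$ acts on
$U_\lambda\otimes U_{-\lambda}$ as multiplication by $-1$.
\end{lemma}

\begin{proof}
Since $P$ and $Q$ are orthogonal projections, $U_1=\im P\cap\im Q$. A tensor in
this space alternates in two overlapping sets of positions that cover all
positions. This proves the first claim.

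For the second claim we find the eigenvalues of the self-adjoint operator
$T=PSP$ on $\im P$. Writing $\iota_i$ for contraction with the $i$-th
coordinate, we have
\[
T(\omega\otimes\eta)\,=\,\frac1k\sum_{i=1}^n(e_i\wedge\eta)\otimes\iota_i\omega
\qquad\text{for }\omega\in\Lambda^kV,\ \eta\in\Lambda^mV .
\]
Fix disjoint index sets $R$ and $W$ with $|R|=m-j$ and $|W|=2j+1$. For a
$j$-subset $J$ of $W$ with complement $I=W\setminus J$, put
\[
[J]\,=\,\sgn(I,J)\,(e_I\wedge e_R)\otimes(e_J\wedge e_R).
\]
Here $I$ and $J$ are listed in any order, and $\sgn(I,J)$ is the sign of the
resulting permutation of $W$. The vector $[J]$ does not depend on these orders.
As $j,R,W,J$ vary, these vectors form a basis of $\im P$.

In the formula for $T[J]$ only the indices $i\in I$ contribute. List $I$ as
$(i,J')$. Since $\sgn(i,J',J)=(-1)^j\sgn(i,J,J')$, we obtain
\[
T[J]\,=\,\frac{(-1)^j}{k}\sum_{J'\subset W\setminus J,\ |J'|=j}[J'] .
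\]
The sum is the adjacency operator of the Kneser graph on the $j$-subsets of a
$(2j+1)$-set. Its eigenvalues are $(-1)^r(j+1-r)$ for $r=0,\dots,j$; see
\cite[\S9.4]{GR}. (For $j=0$ it is the matrix $(1)$.) Setting $a=j-r$, we see
that every eigenvalue of $T$ lies in
\[
\Theta\,=\,\bigl\{\,(-1)^a(a+1)/k\;:\;a=0,1,\dots,m\,\bigr\}.
\]
The point is that $\Theta$ and $-\Theta$ are disjoint.

Let $u\in\im P$ satisfy $Tu=\tau u$. Then $Pu=u$, $PSu=\tau u$, $Qu=\tau Su$
and $QSu=Su$, so
\[
C(u+Su)=\tau\,(u+Su),\qquad C(u-Su)=-\tau\,(u-Su).
\]
The vectors $u\pm Su$ span $\im P+\im Q$, and $C=-1$ on the orthogonal
complement of that space. Hence, for $\lambda\neq-1$, the space $U_\lambda$ is
zero unless $\lambda\in\Theta\cup-\Theta$. Moreover $S$ acts on it as $+1$ if
$\lambda\in\Theta$, and as $-1$ if $\lambda\in-\Theta$. For $\lambda\ne\pm1$,
the signs on $U_\lambda$ and $U_{-\lambda}$ are therefore opposite.
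\end{proof}

We write $A\oplus A=A\otimes1+1\otimes A$ for the tensor sum. If $A$ is
self-adjoint, then $A\oplus A$ is diagonalized by tensor products of
eigenvectors of $A$, and the eigenvalues add; see \cite[Lemma 2.2]{NPS}.

\begin{theorem}\label{thm:rigid}
Let $\Delta$ be a pencil of size $D$ with $\Delta(Y)\mu(Y)=0$ for all $Y$. If
$k\ge n/2+1$, then $\Delta=0$. For every $k$, the principal submatrix of
$\Delta$ indexed by the minors that use both the first row and the first column
is zero.
\end{theorem}

The set of minors in the last sentence is closed under conjugation, so it
corresponds to a subset of the basis $\mu$. It has $\binom{n-1}{m-1}^2$
elements.

\begin{proof}
Extend $H(Z;X,Y)=\mu(X)^T\Delta(Z)\mu(Y)$ to a polynomial in three complex
matrices. It is linear in $Z$, in the minors of $X$, and in the minors of $Y$.
So there is a unique tensor $\bH\in U\otimes U$ with
\[
H(Z;X,Y)\,=\sum \bH_{i_0\dots i_{2m},\,j_0\dots j_{2m}}\;Z_{i_0j_0}
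\prod_{r=1}^mX_{i_rj_r}\prod_{r=m+1}^{2m}Y_{i_rj_r}.
\]
The first factor $U$ carries the row indices and the second the column indices.
Since $\Delta$ is symmetric, $(S\otimes S)\bH=\bH$.

Let $t_r$ exchange the positions $0$ and $r$. The identity $H(X;X,Y)=0$ says
that the symmetrization of $\bH$ over simultaneous permutations of the
positions $0,\dots,m$ vanishes. The tensor $\bH$ is already invariant under
those that fix $0$, so
\begin{equation}\label{sym}
\bH+\sum_{r=1}^m(t_r\otimes t_r)\bH\,=\,0 .
\end{equation}
On $U$ we have $P=\frac1k(1-\alpha)$, where $\alpha=t_1+\dots+t_m$. Let $\Pi$
be the orthogonal projection of $V^{\otimes(2m+1)}$ onto $U$. For $u\in U$, the
vector $\Pi t_ru$ is the same for all $r\in\{1,\dots,m\}$, because the $t_r$
are conjugate under permutations of $1,\dots,m$. So it equals $\alpha u/m$.
Applying $\Pi\otimes\Pi$ to (\ref{sym}) now gives
\[
(\alpha\otimes\alpha)\bH\,=\,-m\,\bH .
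\]
The operator $\alpha$ equals $-m$ on $\im P$ and $1$ on $\ker P$. Hence $\bH$
lies in $(\im P\otimes\ker P)+(\ker P\otimes\im P)$, that is,
$(P\oplus P)\bH=\bH$. Conjugating by $S\otimes S$ gives $(Q\oplus Q)\bH=\bH$.
Adding these two equations, we find
\[
(C\oplus C)\,\bH\,=\,0,\qquad\text{so}\qquad
\bH\,\in\,\sum_\lambda U_\lambda\otimes U_{-\lambda}.
\]
The sum is direct, and $S\otimes S$ preserves each summand and fixes $\bH$. By
Lemma~\ref{lem:kneser} only the summands with $\lambda=\pm1$ can occur.
Therefore
\[
\bH\,\in\,\Lambda^{2m+1}V\otimes U\;+\;U\otimes\Lambda^{2m+1}V .
\]

If $k\ge n/2+1$, then $2m+1>n$ and this space is zero. In general, an entry of
$\bH$ vanishes whenever it has both a repeated row index and a repeated column
index. This applies when the minor of $X$ and the minor of $Y$ both use the
first row and the first column.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
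The first assertion is Theorem~\ref{thm:upper}. Let $(L,w)$ be any realization,
and let $E$ be the matrix from Lemma~\ref{lem:minors}. By (\ref{real}) we have
$w^TE\mu=\sigma_m=c^T\mu$, so $E^Tw=c$. Consequently
\[
E^TL(Y)E\,\mu(Y)\,=\,\sigma_k(Y)\,E^Tw\,=\,\sigma_k(Y)\,c\,=\,K(Y)\mu(Y),
\]
and Theorem~\ref{thm:rigid} applies to $\Delta=E^TLE-K$.

The matrices $E^TL(\one)E$ and $K(\one)$ thus share a principal submatrix of
size $\binom{n-1}{k-2}^2$. That submatrix is positive definite because
$K(\one)\succ0$. Hence $N\ge\binom{n-1}{k-2}^2$.

If $k\ge n/2+1$, then $E^TLE=K$. So $E$ has rank $D$, and $N\ge D$. When $N=D$,
the matrix $E$ is invertible and is the required change of basis.
\end{proof}

\section{Variations}

\subsection{Hermitian pencils}

One may allow $L(X)=L_1(X)+iL_2(X)$ to be Hermitian and $w=w_1+iw_2$ to be
complex, with $w^*$ in place of $w^T$ in (\ref{real}). Then
\[
\begin{bmatrix}L_1&-L_2\\ L_2&L_1\end{bmatrix},\qquad
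\begin{bmatrix}w_1\\ w_2\end{bmatrix}
\]
is a real realization of twice the size. So the lower bounds of
Theorem~\ref{main} hold for Hermitian pencils up to a factor of two.

\subsection{Inequalities with one distinguished entry}

The lower bound can be stated in terms of a convex set alone. Let
$\mathcal C_k$ consist of the pairs $(t,X)$ for which the
$(n+1)\times(n+1)$ matrix $\operatorname{diag}(t,X)$ lies in the closure of the
cone $\Gamma_k$ of that size.

\begin{corollary}
Suppose that $\mathcal C_k$ is the solution set of a homogeneous real symmetric
LMI in which the coefficient matrix of $t$ has rank one. For instance, $t$
might occur in a single diagonal entry. Then the LMI has size at least
$\binom{n-1}{k-2}^2$, and at least $\binom{n}{k-1}^2$ if $k\ge n/2+1$.
\end{corollary}

\begin{proof}
Since $(1,0)\in\mathcal C_k$, the LMI has the form $L(X)+t\,ww^T\succeq0$. For
$X\succ0$, the point $(0,X)$ is interior to $\mathcal C_k$. The kernel of the
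matrix at an interior point is the common kernel of all its coefficient
matrices. After removing that kernel we have $L(X)\succ0$ for all $X\succ0$.
For such $X$ the LMI holds exactly when $t\ge-1/(w^TL(X)^{-1}w)$.

On the other hand,
$\sigma_k(\operatorname{diag}(t,X))=\sigma_k(X)+t\sigma_{k-1}(X)$. So
$(t,X)\in\mathcal C_k$ exactly when $t\ge-\sigma_k(X)/\sigma_{k-1}(X)$. Hence
$(L,w)$ is a realization, and Theorem~\ref{main} applies.
\end{proof}

\subsection{Other quotients of minors}

Uniqueness does not depend on the coefficients of $\sigma_k$ and
$\sigma_{k-1}$. Let $h$ and $g$ be nonzero linear combinations of the minors of
size $k$ and $k-1$, respectively, both real on Hermitian matrices. Define
realizations of $h/g$ as in (\ref{real}).

\begin{theorem}
Let $k\ge n/2+1$. If $h/g$ has a realization, then its minimal realization has
size at most $\binom n{k-1}^2$ and is unique up to a change of basis.
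\end{theorem}

\begin{proof}
Let $(L,w)$ be a realization. The proof of Lemma~\ref{lem:minors} gives
$hL^{-1}w=E\mu$. The vector $c'=E^Tw$ is the coefficient vector of $g$, and
$K'=E^TLE$ satisfies $K'(Y)\mu(Y)=h(Y)c'$. By Theorem~\ref{thm:rigid}, the
pencil $K'$ does not depend on $(L,w)$. Neither does $\ker E=\ker K'(\one)$.
The pair $(K',c')$ induces a realization on $\R^D/\ker E$. Its size is the rank
of $E$, which is at most the size of $L$. If the two sizes are equal, then $E$
identifies the two realizations.
\end{proof}

\section{Questions that remain}

\paragraph{Arbitrary linear matrix inequalities}
Does $\Gamma_k$ have an LMI of size polynomial in $n$ for all $k$? A
realization has the polynomial kernel vector $E\mu(X)$, of degree $k-1$, along
the boundary of $\Gamma_k$. A general LMI need not have such a vector, and then
Lemma~\ref{lem:minors} is not available.

\paragraph{Real symmetric and diagonal matrices}
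The proof of Theorem~\ref{thm:rigid} uses row and column indices that vary
independently. For diagonal matrices, equation (\ref{bez}) only prescribes the
sum of the edge weights at each vertex of a Kneser graph. Already the Petersen
graph has more edges than vertices, so the solution is not unique. Can this
freedom be used to build realizations of subexponential size?

\paragraph{Small values of $k$}
For $k\le(n+1)/2$, the space $\Lambda^{2k-1}V$ is nonzero and our two bounds do
not meet. What is the exact minimal size in this range?

\begin{thebibliography}{99}

\bibitem{Bes} M.~F.~Bessmertny\u{\i}, On realizations of rational matrix
functions of several complex variables, \emph{Oper. Theory Adv. Appl.}
\textbf{134} (2002), 157--185.

\bibitem{Bra} P.~Br\"and\'en, Hyperbolicity cones of elementary symmetric
polynomials are spectrahedral, \emph{Optim. Lett.} \textbf{8} (2014),
1773--1782.

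\bibitem{Dac} B.~Dacorogna, \emph{Direct Methods in the Calculus of
Variations}, second edition, Springer, 2008.

\bibitem{GR} C.~Godsil and G.~Royle, \emph{Algebraic Graph Theory}, Springer,
2001.

\bibitem{Kne} G.~Knese, Rational inner functions in the Schur--Agler class of
the polydisk, \emph{Publ. Mat.} \textbf{55} (2011), 343--357.

\bibitem{Kum} M.~Kummer, Spectral linear matrix inequalities, \emph{Adv. Math.}
\textbf{384} (2021), 107749.

\bibitem{NPS} J.~Nie, P.~A.~Parrilo and B.~Sturmfels, Semidefinite
representation of the $k$-ellipse, arXiv:math/0702005.

\bibitem{Oli} R.~Oliveira, Conditional lower bounds on the spectrahedral
representation of explicit hyperbolicity cones, \emph{Proc. ISSAC} 2020.

\bibitem{RRSW} P.~Raghavendra, N.~Ryder, N.~Srivastava and B.~Weitz,
Exponential lower bounds on spectrahedral representations of hyperbolicity
cones, \emph{Proc. SODA} 2019.

\bibitem{Ren} J.~Renegar, Hyperbolic programs, and their derivative
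relaxations, \emph{Found. Comput. Math.} \textbf{6} (2006), 59--79.

\bibitem{San} R.~Sanyal, On the derivative cones of polyhedral cones,
\emph{Adv. Geom.} \textbf{13} (2013), 315--321.

\bibitem{Sau} J.~Saunderson, A spectrahedral representation of the first
derivative relaxation of the positive semidefinite cone, \emph{Optim. Lett.}
\textbf{12} (2018), 1475--1486.

\bibitem{SP} J.~Saunderson and P.~A.~Parrilo, Polynomial-sized semidefinite
representations of derivative relaxations of spectrahedral cones, \emph{Math.
Program.} \textbf{153} (2015), 309--331.

\bibitem{SS} D.~Sawall and M.~Schweighofer, Spectrahedral relaxations and
tightenings of rigidly convex sets, arXiv:2610.37850.

\bibitem{Sra} S.~Sra, The generalized Lax conjecture holds for mixed
determinants, arXiv:2611.40757.

\end{thebibliography}

\end{document}
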